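\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1.1in]{geometry}
\newcommand{\Q}{\mathbb{Q}}
\renewcommand{\Re}{\operatorname{Re}}
\DeclareMathOperator{\Norm}{N}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}[theorem]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\begin{document}

\title[A short proof of an effective Chebotarev theorem]{A short proof of an effective version of Chebotarev's density theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chebotarev's density theorem describes how the Artin symbols of prime ideals are distributed in a Galois group. Lagarias and Odlyzko made it effective in 1977, and Das, Kadiri and Ng gave an explicit refinement in 2025. This article gives a short proof of that refinement. The error term obtained is smaller by a factor of order $(\log x)^{1/4}$, and the sharper bound previously known for small degrees holds in every degree. The proof compares the transform of a smooth weight with a single Poisson kernel. The sum over the zeros is then controlled by the logarithmic derivative of the completed Dedekind zeta function at one real point.
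\end{abstract}

\maketitle

\section{Introduction}

Applications of Chebotarev's density theorem often need an error term in which every constant is known. We first set up the notation in which such estimates are stated.

Let $L/K$ be a normal extension of number fields with group $G$, and let $C$ be a conjugacy class of $G$. For a prime ideal $\mathfrak p$ of $K$, write $\Norm\mathfrak p$ for its absolute norm and $\sigma_{\mathfrak p}$ for its Artin symbol. Put
\[
\psi_C(x)=\sum_{\substack{\mathfrak p\text{ unramified},\ m\ge1\\ \Norm\mathfrak p^m\le x,\ \sigma_{\mathfrak p}^m=C}}\log\Norm\mathfrak p,
\qquad
E_C(x)=\left|\frac{|G|}{|C|}\frac{\psi_C(x)}{x}-1\right|.
\]
Chebotarev's theorem says that $E_C(x)\to0$ as $x\to\infty$.

Let $n_L\ge2$ be the degree of $L$, let $d_L$ be its absolute discriminant, and let $\Delta_L=d_L^{1/n_L}$. By Stark \cite{St}, the Dedekind zeta function $\zeta_L$ has at most one zero $\beta+i\gamma$ with $\max(1-\beta,|\gamma|)\le1/(4\log d_L)$. This exceptional zero $\beta_0$ is real and simple. Terms involving it are omitted when it does not exist, and we put
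\[
b=2\ \text{ if $\beta_0$ exists},\qquad b=1\ \text{ otherwise}.
\]
As in \cite{DKN}, the results are stated in terms of constants $R_1,R_2>0$ such that every non-trivial zero $\beta+i\gamma\ne\beta_0$ satisfies
\begin{equation}\label{zfr}
1-\beta\ge\frac1{R_1n_L\log(4\Delta_L)}\ \text{ if }|\gamma|\le2,
\qquad
1-\beta\ge\frac1{R_2n_L\log(\Delta_L|\gamma|)}\ \text{ if }|\gamma|>2.
\end{equation}
Finally, set
\[
y=\sqrt{\frac{\log x}{R_2n_L}},\qquad \kappa_L=\max\Big(\Delta_L,\frac34n_L\Big).
\]

\begin{theorem}\label{main}
Let $n_L\ge2$ and $R=\max(R_1,R_2,1)$. If
\begin{equation}\label{range}
\log x\ge\frac{4R^2}{R_2}\,n_L\log^2(4\Delta_L),
\end{equation}
then
\[
E_C(x)\le\frac{x^{\beta_0-1}}{\beta_0}+2.2\sqrt{b\,n_L\kappa_L(y-1)}\;e^{-y}.
\]
\end{theorem}

This contains the main theorem of Das, Kadiri and Ng \cite[Theorem 1]{DKN}. Their constants $\mathscr E_1,\mathscr E_2,\mathscr E_3$ depend on several parameters, among them $t_0$, $n_0$ and $\mathscr M$, where
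\[
t_0\ge1,\qquad n_L\ge n_0\ge2,\qquad \mathscr M\log\Delta_L\ge1.
\]
We recall what is needed of the definitions in Section~\ref{compare}. In their notation,
\begin{align*}
\alpha&=\max\Big(\frac{4R_1^2}{R_2}(1+\mathscr M\log4)^2,\ 4R_2(1+\mathscr M\log t_0)^2\Big),\\
\lambda_L&=\max\big(n_L^2(\log\Delta_L)^2,\ \sqrt{n_L}\,\Delta_L\log\Delta_L\big).
\end{align*}
In the corollary we take $\max(R_1,R_2)\ge1$, and either $t_0\ge4$ or $R_1\ge R_2$. This includes the setting of \cite{DKN}, whose proof assumes $t_0>4$ (Lemma 27) and uses $R_1=20$ (Proposition 32).

\begin{corollary}\label{corDKN}
If $\log x\ge\alpha n_L(\log\Delta_L)^2$, then
\[
E_C(x)\le\frac{x^{\beta_0-1}}{\beta_0}+\mathscr A\sqrt{\log x}\;e^{-\frac1{\sqrt{R_2}}\sqrt{\frac{\log x}{n_L}}}
\]
for each of the following values of $\mathscr A$:
\begin{enumerate}
\item[(i)] $\mathscr A=\max(\mathscr E_1,\mathscr E_2)\sqrt{\lambda_L}\sqrt{n_L}$, where $n_0=2$ and $\mathscr M$ is valid for all $L\ne\Q$;
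\item[(ii)] $\mathscr A=\mathscr E_3\sqrt{\lambda_L}$;
\item[(iii)] $\mathscr A=\max(\mathscr E_1,\mathscr E_2)\,\lambda_L\sqrt{n_L}$.
\end{enumerate}
\end{corollary}

\begin{remark}
Parts (i) and (ii) are the two assertions of \cite[Theorem 1]{DKN}, which is stated for $n_L\ge2$ and an absolute constant $\mathscr M$. There, (ii) requires an upper bound $n_L\le\mathcal N_0$, which we do not need. For general $n_0$, the detailed statement \cite[Theorem 33, $m=1$]{DKN} and the accompanying table have $\lambda_L$ in place of $\sqrt{\lambda_L}$. That statement is (iii). We do not claim (i) for arbitrary $n_0$, but the appendix shows that it also holds for every $n_0$ tabulated in \cite{DKN}.
\end{remark}

The zero-free regions of \cite{Lee,DGLSW} allow $R_1=20$ and $R_2=12.2411$, as observed in \cite{DKN}. Substituting these values in Theorem~\ref{main} gives a numerical version.

\begin{corollary}
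If $n_L\ge2$ and $\log x\ge131\,n_L\log^2(4\Delta_L)$, then
\[
E_C(x)\le\frac{x^{\beta_0-1}}{\beta_0}+1.67\sqrt{\kappa_L}\,(n_L\log x)^{1/4}\,e^{-0.2858\sqrt{\frac{\log x}{n_L}}}.
\]
\end{corollary}

\subsection{Earlier effective results}
Lagarias and Odlyzko \cite{LO} proved the first effective estimate for $E_C(x)$, and Winckler \cite{Wi} computed constants for their argument. Das, Kadiri and Ng \cite{DKN} obtained much smaller constants and a wider range. They adapted the method of Rosser and Schoenfeld \cite{Ro,RS}, which had been applied to arithmetic progressions in \cite{BMOR}. Thorner and Zaman \cite{TZ} used zero-density estimates to obtain a theorem of stronger shape, with constants that are not explicit.

Greni\'e and Molteni \cite{GM} gave explicit bounds under the Generalized Riemann Hypothesis (GRH), and Frei, Sofos and Widmer \cite{FSW} gave an effective bound assuming a zero-free half-plane. Such half-planes have recently been announced \cite{OAI,Liu}. We make no use of those much deeper results.

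\subsection{Remarks about the method}

\begin{remark}
\textbf{The sum over the zeros} is where the proof becomes short. After smoothing, a zero $\varrho$ contributes about $x^{\beta-1}/|\varrho|$ times a smoothing factor. The first quantity is at most $\Delta_Le^{-2y}$ at every height, by the inequality of arithmetic and geometric means. If we average twice, rather than once as in the final choice of \cite{DKN}, the smoothing factors are summable on their own. They lie under one Poisson kernel, whose sum over the zeros is given by a classical identity.

This replaces the zero-counting estimates, the partial summation and the incomplete Bessel integrals of \cite[Sections 4--6]{DKN}. No machine computation is needed.
\end{remark}

\begin{remark}
\textbf{The explicit formula} comes from integrating a partial fraction expansion term by term against an entire Mellin transform. We therefore need no bound for $L'/L$ in the critical strip and no estimate for the constants in the Hadamard products. Zeros near $s=0$, including $1-\beta_0$, need no separate treatment.
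\end{remark}

\begin{remark}
\textbf{The ingredients} are known, and our contribution is their combination. The reduction to Hecke $L$-functions is Deuring's, as used in \cite{LO}. Repeated averaging goes back to Rosser \cite{Ro}, and was recast through Mellin transforms by Faber and Kadiri \cite{FK}. Our factor $\Phi$ has the shape of a kernel of Lagarias, Montgomery and Odlyzko \cite{LMO}. Measuring the error by the largest value of $x^{\beta-1}/|\varrho|$ is the viewpoint of Ingham \cite[Theorem 22]{In} and Pintz \cite{Pi}. The use of positivity in \eqref{stark} is due to Stark \cite{St}. Under GRH, Greni\'e and Molteni \cite[Section 3.3]{GM} bound sums over zeros by combinations of Poisson kernels at fixed real points; this is the closest precedent for Lemma~\ref{zerosum}. Saving a factor $2$ by the symmetry of the zeros is standard and is also done in \cite{DKN}.
\end{remark}

\section{Notation and parameters}

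\subsection{Field invariants and zeros}
From now on we write $n=n_L$, $\Delta=\Delta_L$ and $\kappa=\kappa_L$. Minkowski's bound gives $\Delta\ge\sqrt3$.

The symbol $\varrho=\beta+i\gamma$ runs over \emph{all} zeros of $\zeta_L$, with multiplicity. The trivial zeros lie among $0,-1,-2,\dots$ and have multiplicity at most $n$. The others satisfy $0<\beta<1$ and are permuted by $\beta+i\gamma\mapsto1-\beta+i\gamma$.

Suppose $L$ has $r_1$ real and $r_2$ complex places. For real $\sigma>1$, the Hadamard product and the functional equation give the classical identity (see \cite{St} or \cite[Section 5]{LO})
\begin{multline}\label{stark}
\sum_{0<\beta<1}\Re\frac1{\sigma-\varrho}=\frac1\sigma+\frac1{\sigma-1}+\frac{\log d_L}2+\frac{\zeta_L'}{\zeta_L}(\sigma)\\
+\frac{r_1}2\Big(\frac{\Gamma'}\Gamma\Big(\frac\sigma2\Big)-\log\pi\Big)+r_2\Big(\frac{\Gamma'}\Gamma(\sigma)-\log2\pi\Big).
\end{multline}
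Since $\zeta_L'/\zeta_L(\sigma)<0$, and $\Gamma'/\Gamma(u)<\log u$ for $u>0$, it follows that
\begin{equation}\label{poisson}
\sum_{0<\beta<1}\Re\frac1{\sigma-\varrho}\le\frac2{\sigma-1}+\frac n2\log\frac{\Delta\sigma}{2\pi}.
\end{equation}

\subsection{Hecke $L$-functions}
Fix $g\in C$, let $E$ be the fixed field of $\langle g\rangle$, and let $\chi$ run over the characters of $\langle g\rangle$. We use the following standard facts about $L(s,\chi)=L(s,\chi,L/E)$; see \cite[Sections 3--5]{LO} or \cite[Sections 1--2]{GM}.

The product of these functions is $\zeta_L(s)$. Each is entire of order $1$, after multiplication by $s-1$ when $\chi$ is principal. For $\Re s>1$, Deuring's reduction gives
\[
F(s):=-\sum_\chi\overline\chi(g)\frac{L'}L(s,\chi)
=\frac{|G|}{|C|}\sum_{\mathfrak p}\sum_{m\ge1}\theta(\mathfrak p^m)\frac{\log\Norm\mathfrak p}{(\Norm\mathfrak p)^{ms}}.
\]
Here $0\le\theta\le1$, and for unramified $\mathfrak p$ the value $\theta(\mathfrak p^m)$ is the indicator of $\sigma_{\mathfrak p}^m=C$. Thus $F(s)=\sum_{j\ge2}a_jj^{-s}$ with $a_j\ge0$. We put $\Psi(x)=\sum_{j\le x}a_j$.

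\subsection{Choosing a smooth weight}
Let $0<\delta\le1/10$ and $X\ge1$. Define
\[
h(t)=\int_0^1\!\!\int_0^1e^{-\delta(u+v)}\,\mathbf 1_{(1,X]}\big(te^{-\delta(u+v)}\big)\,du\,dv.
\]
This function is continuous and supported in $[1,Xe^{2\delta}]$. With $\phi(z)=(e^z-1)/z$, its Mellin transform is
\[
H(s)=\int_0^\infty h(t)t^{s-1}\,dt=\frac{X^s-1}s\,\Phi(s),\qquad\text{where }\ \Phi(s)=\phi\big(\delta(s-1)\big)^2.
\]
So $H$ is entire, $H(1)=X-1$, and
\begin{equation}\label{decay}
H(s)\ll_{X,\delta}(1+|s|)^{-3}\qquad(\Re s\le2).
\end{equation}
We have $0\le h\le\Phi(0)$ everywhere. Since $e^{2\delta}<2$, we also have $h(t)=\Phi(0)$ for $2\le t\le X$. Hence the smoothed sum $\widetilde\Psi(X)=\sum_ja_jh(j)$ satisfies
\begin{equation}\label{sandwich}
\Phi(0)\Psi(X)\le\widetilde\Psi(X)\le\Phi(0)\Psi(Xe^{2\delta}).
\end{equation}

\section{An explicit formula}

\subsection{Bounding the contribution of the ramified primes}

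\begin{lemma}\label{ram}
For $x\ge1$, we have $0\le\Psi(x)-\frac{|G|}{|C|}\psi_C(x)\le2x^{3/5}\log d_L$.
\end{lemma}

\begin{proof}
We argue as in \cite[Proposition 5]{Se}. A prime with ramification index $e_{\mathfrak p}\ge2$ divides the discriminant of $L/K$ to order at least $|G|(1-1/e_{\mathfrak p})\ge|G|/2$. The norm of that discriminant divides $d_L$, so at most $2\log d_L/(|G|\log2)$ primes ramify. Each contributes at most $|G|\log x$ to $\Psi(x)$. Finally, $\log x\le\frac5{3e}x^{3/5}\le x^{3/5}\log2$.
\end{proof}

\subsection{Expressing the smoothed sum in terms of zeros}

\begin{proposition}\label{explicit}
There are numbers $\epsilon_\varrho$ of modulus $1$ such that
\[
\widetilde\Psi(X)=X-1-\sum_\varrho\epsilon_\varrho H(\varrho).
\]
\end{proposition}

\begin{proof}
Put $\epsilon_\varrho=\overline\chi(g)$ when $\varrho$ comes from the factor $L(s,\chi)$ of $\zeta_L(s)$. Hadamard's theorem, applied to each factor, shows that $\sum_\varrho|2-\varrho|^{-3/2}<\infty$ and that, for some constant $A$,
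\begin{equation}\label{partial}
F(s)=A+\frac1{s-1}-\sum_\varrho\epsilon_\varrho\Big(\frac1{s-\varrho}-\frac1{2-\varrho}\Big).
\end{equation}
By Mellin inversion,
\[
\widetilde\Psi(X)=\frac1{2\pi i}\int_{\Re s=2}F(s)H(s)\,ds.
\]
For $s=2+it$ we have $|s-\varrho|\ge1$, so $|2-\varrho|\le|s-\varrho|+|t|\le(1+|t|)|s-\varrho|^2$. Therefore
\[
\Big|\frac1{s-\varrho}-\frac1{2-\varrho}\Big|=\frac{|t|}{|s-\varrho|\,|2-\varrho|}\le\frac{(1+|t|)^{3/2}}{|2-\varrho|^{3/2}}.
\]
Together with \eqref{decay}, this allows us to integrate \eqref{partial} term by term. Close each contour by a large semicircle on the left, using \eqref{decay} again. Constants contribute $0$, and $1/(s-w)$ contributes $H(w)$ whenever $\Re w\le1$.
\end{proof}

\section{Estimating the sum over the zeros of $\zeta_L(s)$}

\subsection{Bounding the smoothing factor}

\begin{lemma}\label{kernel}
If $\Re z\le0$, then $|\phi(z)|^2\,|\tfrac52-z|^2\le\tfrac{15}2$.
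\end{lemma}

\begin{proof}
The entire function $(\frac52-z)\phi(z)=\frac52\phi(z)+1-e^z$ is bounded on $\Re z\le0$. By the Phragm\'en--Lindel\"of principle it suffices to take $z=2it$ with $t$ real. The claim is then
\[
\Big(\frac{\sin t}t\Big)^2\Big(\frac{25}4+4t^2\Big)\le\frac{15}2.
\]
For $t^2\ge2$, the left side is at most $25/8+4$. For $t^2\le2$, Euler's product for the sine gives $0<(\sin t)/t\le e^{-t^2/6}$. The left side is then at most
\[
\max_{v\ge0}\Big(\frac{25}4+4v\Big)e^{-v/3}=12e^{-23/48}<7.44.\qedhere
\]
\end{proof}

\subsection{Summing the smoothing factors}
Define
\begin{equation}\label{defN}
N=\Big(\frac3{4\delta}+\frac3{10}\Big)\,n\log\frac\Delta{2\delta}.
\end{equation}

\begin{lemma}\label{zerosum}
We have $\sum_{\beta>1/2}|\Phi(\varrho)|\le N$ and $\sum_\varrho|\Phi(\varrho)|\le4N$.
\end{lemma}

\begin{proof}
Put $T=5/(2\delta)\ge25$ and $\sigma=1+T$. Lemma~\ref{kernel} with $z=\delta(\varrho-1)$ gives
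\begin{equation}\label{majorant}
|\Phi(\varrho)|\le\frac65\,\frac{T^2}{|\sigma-\varrho|^2}\le\frac65\,\frac{T^2}{T^2+\gamma^2}.
\end{equation}
For a non-trivial zero we have $T\le\sigma-\beta\le\sigma$, and hence
\[
\frac{T^2}{T^2+\gamma^2}\le\frac{(\sigma-\beta)^2}{(\sigma-\beta)^2+\gamma^2}\le\sigma\,\Re\frac1{\sigma-\varrho}.
\]
Now apply \eqref{poisson}. Since $2/T\le0.04n$, $\sigma\le2.6/\delta$ and $2.6e^{0.08}<\pi$, we obtain
\[
\frac65\sum_{0<\beta<1}\frac{T^2}{T^2+\gamma^2}\le\frac{3\sigma n}5\log\frac{e^{0.08}\Delta\sigma}{2\pi}\le\frac{3\sigma n}5\log\frac\Delta{2\delta}=2N.
\]
The summand depends only on $\gamma$, so by symmetry the zeros with $\beta>1/2$ make up at most half of this sum. This proves the first bound.

By the first inequality in \eqref{majorant}, the trivial zeros contribute at most
\[
\frac65nT^2\sum_{j\ge1}\frac1{(T+j)^2}\le\frac65nT=\frac{3n}\delta\le2N,
\]
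because $\log(\Delta/(2\delta))\ge\log(5\sqrt3)>2$. This proves the second bound.
\end{proof}

\section{Explicit estimates for $\psi_C(x)$}

\subsection{An estimate in terms of the parameter $\delta$}
Let $\eta(x)$ be the supremum of $x^{\beta-1}/|\varrho|$ over the zeros $\varrho\ne\beta_0$ with $\beta>3/5$, or $0$ if there are none. Write $B=x^{\beta_0-1}/\beta_0$, or $B=0$ if $\beta_0$ does not exist. The next estimate does not use \eqref{zfr}.

\begin{proposition}\label{general}
For $x\ge4$ and $0<\delta\le1/10$, with $N$ as in \eqref{defN}, we have
\[
E_C(x)\le B+b(e^\delta-1)+e^\delta N\big(\eta(x)+7x^{-2/5}\big).
\]
\end{proposition}

\begin{proof}
Let $1\le X\le x$. The quantity $(X^\varrho-1)/\varrho=\int_1^Xt^{\varrho-1}\,dt$ has modulus at most $\frac53x^{3/5}$ if $\beta\le3/5$. It has modulus at most $x\eta(x)+\frac53$ if $\beta>3/5$ and $\varrho\ne\beta_0$. Also $|H(\beta_0)|\le xB$, since $0<\Phi(\beta_0)\le1$. Proposition~\ref{explicit} and Lemma~\ref{zerosum} therefore give
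\[
|\widetilde\Psi(X)-X|\le xU,\qquad\text{where }\ U=B+\frac1x+N\Big(\eta(x)+\frac{20}3x^{-2/5}\Big).
\]
The inequalities $\tanh(\delta/2)\le\delta/2\le\sinh(\delta/2)$ imply
\[
\frac1{\Phi(0)}\le e^\delta,\qquad\frac{e^{-2\delta}}{\Phi(0)}=\Big(\frac\delta{e^\delta-1}\Big)^2\ge\Big(1-\frac\delta2\Big)^2\ge1-\delta.
\]
Using \eqref{sandwich} with $X=xe^{-2\delta}$ and with $X=x$, we find
\[
1-\delta-e^\delta U\le\frac{\Psi(x)}x\le e^\delta(1+U).
\]
By Lemma~\ref{ram}, it follows that $E_C(x)\le e^\delta-1+e^\delta U+2x^{-2/5}\log d_L$. Since $N\ge7.5\,n\log(5\Delta)$, we have $1+2\log d_L\le N/3$. Thus
\[
E_C(x)\le B+(1+B)(e^\delta-1)+e^\delta N\big(\eta(x)+7x^{-2/5}\big).
\]
Finally, $1+B\le b$. Indeed, $u\mapsto x^{u-1}/u$ is convex on $[1/2,1]$, and for $x\ge4$ it is at most $1$ at both endpoints.
\end{proof}

\subsection{An estimate of the classical exponential shape}

\begin{proof}[Proof of Theorem~\ref{main}]
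Condition \eqref{range} says that $y\ge2(R/R_2)\log(4\Delta)$. As $\log x=R_2ny^2$, it gives
\begin{equation}\label{conseq}
\Delta\le\tfrac14e^{y/2},\qquad y\ge\log48,\qquad\log x\ge2Rny\log(4\Delta)\ge7.7y.
\end{equation}

We first bound $\eta(x)$. Let $\varrho\ne\beta_0$ with $\beta>3/5$. If $|\gamma|\le2$, then \eqref{zfr} and \eqref{conseq} give $x^{\beta-1}\le e^{-2y}$, while $1/|\varrho|<5/3<\Delta$. If $|\gamma|>2$, put $u=\log(\Delta|\gamma|)$. Then \eqref{zfr} gives
\[
(1-\beta)\log x\ge\frac{y^2}u\ge2y-u,
\]
so that $x^{\beta-1}\le\Delta|\gamma|e^{-2y}$. Hence $\eta(x)\le\Delta e^{-2y}$. By \eqref{conseq} we also have
\begin{equation}\label{small}
7x^{-2/5}\le7e^{-3.08y}\le7\cdot48^{-1.08}e^{-2y}\le0.07\Delta e^{-2y}.
\end{equation}

Next we choose $\delta$. Put
\begin{equation}\label{choice}
\varepsilon=\sqrt{bn\kappa(y-1)}\,e^{-y},\qquad
\delta=\frac{\Delta\varepsilon}{b\kappa}=\Delta\sqrt{\frac{n(y-1)}{b\kappa}}\,e^{-y}.
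\end{equation}
Then $b\delta\le\varepsilon$. From $3/4\le b\kappa/n\le\Delta$ and \eqref{conseq}, we get
\[
\delta^2\le\frac{(y-1)e^{-y}}{12}\le\frac{\log48-1}{576}<0.075^2,
\qquad
\frac\Delta{2\delta}\le\frac12\sqrt\Delta\,e^y\le\frac14e^{5y/4}.
\]
The first bound shows that $\delta$ is admissible, with $e^\delta\le1.08$ and $e^\delta-1\le1.04\delta$. The second gives $\log(\Delta/(2\delta))\le\frac54(y-1)$. Since $\frac3{4\delta}+\frac3{10}\le\frac4{5\delta}$, it follows that
\[
N\Delta e^{-2y}\le\frac{n(y-1)\Delta e^{-2y}}\delta=\varepsilon.
\]
Proposition~\ref{general} now yields
\[
E_C(x)\le B+1.04\,\varepsilon+1.08\cdot1.07\,\varepsilon\le B+2.2\,\varepsilon.\qedhere
\]
\end{proof}

\subsection{Proof of Corollary~\ref{corDKN}}\label{compare}
It remains to check that the constants of \cite{DKN} are larger than ours. We use only their definitions \cite[Sections 6.2, 7.2 and 7.3]{DKN}, in which $m=1$ and $a_{\beta_0}=2/b$:
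\[
\mathscr E_3=\sqrt{2bY_0},\qquad\mathscr E_2=\mathscr Mn_0^{-3/2}\mathscr E_3,\qquad\log x_0=\alpha n_0/\mathscr M^2.
\]
Here $Y_0$ is a sum of non-negative terms. The last of them is
\[
\frac{(1+\delta_0)^2+1}2\,\ell_7\,\mathscr M(\log x_0)^{-1/4},
\qquad\text{where }\ \delta_0>0\ \text{ and }\ \ell_7\ge\frac2{\sqrt\pi}\,n_0^{-1/4}R_2^{-3/4}.
\]

Suppose $\log x\ge\alpha n(\log\Delta)^2$. Since $\mathscr M\log\Delta\ge1$, we have $x\ge x_0$ and
\[
\log x\ge\max\Big(\frac{4R_1^2}{R_2}\,n\log^2(4\Delta),\ 4R_2\,n\log^2(t_0\Delta)\Big).
\]
So \eqref{range} holds, and $E_C(x)\le B+2.2\varepsilon$ with $\varepsilon$ as in \eqref{choice}.

From $n_0\le n$ and $\log x_0\le R_2ny^2$ we get $Y_0\ge2\mathscr M/(R_2\sqrt{\pi ny})$. As $\sqrt n\log\Delta>3/4$, we also have
\[
\mathscr M\lambda_L\ge\max(n^2\log\Delta,\ \Delta\sqrt n)\ge\kappa\sqrt n.
\]
Put $\mathscr B=\mathscr E_3\sqrt{\lambda_L\log x}\,e^{-y}$. The tangent line at $y=3$ gives $y^{3/2}\ge\frac{3\sqrt3}2(y-1)$, and so
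\[
\mathscr B^2\ge\frac4{\sqrt\pi}\,bn\kappa\,y^{3/2}e^{-2y}\ge\frac{6\sqrt3}{\sqrt\pi}\,\varepsilon^2\ge(2.42\,\varepsilon)^2.
\]
Therefore $E_C(x)\le B+\mathscr B/1.1$. This proves (ii) in every degree.

In (i), the field $\Q(\sqrt{-3})$ forces $\mathscr M\ge2/\log3$. The error term in (i) is thus at least $\mathscr M\sqrt{n/8}\,\mathscr B\ge\mathscr B/\log3>\mathscr B/1.1$.

In (iii), the error term is at least $\mathscr M\sqrt{\lambda_Ln}\,n_0^{-3/2}\mathscr B\ge\mathscr B$, because $\mathscr M\sqrt{\lambda_L}\ge n\ge n_0$. \qed

\begin{thebibliography}{99}

\bibitem{BMOR} M. A. Bennett, G. Martin, K. O'Bryant and A. Rechnitzer, \emph{Explicit bounds for primes in arithmetic progressions}, Illinois J. Math. 62 (2018), 427--532.

\bibitem{DGLSW} S. Das, S. Gaba, E. S. Lee, A. Savalia and P.-J. Wong, \emph{New zero-free regions for Dedekind zeta-functions at small and large ordinates}, arXiv:2506.19319.

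\bibitem{DKN} S. Das, H. Kadiri and N. Ng, \emph{An effective version of Chebotarev's density theorem}, arXiv:2508.09480.

\bibitem{FK} L. Faber and H. Kadiri, \emph{New bounds for $\psi(x)$}, Math. Comp. 84 (2015), 1339--1357.

\bibitem{FSW} C. Frei, E. Sofos and M. Widmer, \emph{Some applications of the quasi-Riemann hypothesis to class groups and small generators of number fields}, arXiv:2610.18491.

\bibitem{GM} L. Greni\'e and G. Molteni, \emph{An explicit Chebotarev density theorem under GRH}, J. Number Theory 200 (2019), 441--485.

\bibitem{In} A. E. Ingham, \emph{The Distribution of Prime Numbers}, Cambridge University Press, 1932.

\bibitem{LMO} J. C. Lagarias, H. L. Montgomery and A. M. Odlyzko, \emph{A bound for the least prime ideal in the Chebotarev density theorem}, Invent. Math. 54 (1979), 271--296.

\bibitem{LO} J. C. Lagarias and A. M. Odlyzko, \emph{Effective versions of the Chebotarev density theorem}, in Algebraic Number Fields (Durham, 1975), Academic Press, 1977, 409--464.

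\bibitem{Lee} E. S. Lee, \emph{On an explicit zero-free region for the Dedekind zeta-function}, J. Number Theory 224 (2021), 307--322.

\bibitem{Liu} B. Liu, \emph{Zero-free half-planes for Hecke $L$-functions over number fields and Quasi-Riemann Hypothesis}, arXiv:2610.26835.

\bibitem{OAI} OpenAI, \emph{The Quasi-Riemann Hypothesis: a zero-free half-plane $\Re s>7/8$}, preprint, 2026.

\bibitem{Pi} J. Pintz, \emph{On the remainder term of the prime number formula II. On a theorem of Ingham}, Acta Arith. 37 (1980), 209--220.

\bibitem{Ro} J. B. Rosser, \emph{Explicit bounds for some functions of prime numbers}, Amer. J. Math. 63 (1941), 211--232.

\bibitem{RS} J. B. Rosser and L. Schoenfeld, \emph{Sharper bounds for the Chebyshev functions $\theta(x)$ and $\psi(x)$}, Math. Comp. 29 (1975), 243--269.

\bibitem{Se} J.-P. Serre, \emph{Quelques applications du th\'eor\`eme de densit\'e de Chebotarev}, Publ. Math. IH\'ES 54 (1981), 123--201.

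\bibitem{St} H. M. Stark, \emph{Some effective cases of the Brauer--Siegel theorem}, Invent. Math. 23 (1974), 135--152.

\bibitem{TZ} J. Thorner and A. Zaman, \emph{A unified and improved Chebotarev density theorem}, Algebra Number Theory 13 (2019), 1039--1068.

\bibitem{Wi} B. Winckler, \emph{Th\'eor\`eme de Chebotarev effectif}, arXiv:1311.5715.

\end{thebibliography}

\appendix
\section{Calculations for the tabulated constants}

Nothing above depends on this appendix. Let $(R_1,R_2)=(20,12.2411)$, and take the constants from a row $3\le n_0\le21$ of \cite[Tables 1 and 4]{DKN}. They are given there for bound (iii) of Corollary~\ref{corDKN}. We check that they are also valid in bound (i).

We use \cite[Theorems 1.1 and 1.2]{DGLSW}, from the paper that supplies $R_1=20$. For $n\ge3$, these imply that every non-trivial zero $\varrho\ne\beta_0$ satisfies
\[
\frac1{1-\beta}\le
\begin{cases}
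20\log d_L&\text{if }|\gamma|\le1,\\
12.21124\log d_L+9.54177\,n\log|\gamma|-11.59548\,n+4.57803&\text{if }|\gamma|\ge1.
\end{cases}
\]
Put
\[
y_0=\frac1{\mathscr M}\sqrt{\frac\alpha{R_2}},\qquad
\tau=\mathscr E_3\sqrt{\frac{R_2y_0}b},\qquad
c=\exp\Big(\frac{0.48}{n_0}-1.215-0.02y_0\Big).
\]
In every row $\alpha>335$ and $9.4<y_0<12.1$. Hence $y\ge y_0$, $y\ge5.23\log\Delta$ and $c>0.2$. For either value of $b$, the tables give the following bounds.
\[
\begin{array}{c|c|c|c}
n_0&y_0&\tau&c\\ \hline
3\text{ to }14&>9.4&>1.06&<0.289\\
15\text{ to }21&>11.7&>0.94&<0.243
\end{array}
\]
In both cases $0.501+1.8c<\tau$.

If $|\gamma|\ge1$, then $1/(1-\beta)\le9.542\,nu$, where $u=\log|\gamma|+1.28\log\Delta-1.215+0.48/n_0$. Thus
\[
(1-\beta)\log x\ge\frac{R_2y^2}{9.542\,u}\ge2.265y-u.
\]
Since $1.28\log\Delta\le0.245y$, this gives $x^{\beta-1}/|\gamma|\le ce^{-2y}$. If $|\gamma|\le1$, then $x^{\beta-1}\le e^{-3.2y}$. Hence $\eta(x)\le ce^{-2y}$. The first inequality in \eqref{small} gives $7x^{-2/5}\le0.002\,ce^{-2y}$.

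Apply Proposition~\ref{general} with $\delta=\frac12\sqrt{n_0y/b}\,e^{-y}<10^{-3}$. Then $\log(\Delta/(2\delta))\le y+\log\Delta\le1.192y$, so
\[
E_C(x)-B\le(0.501+1.8c)\frac n{n_0}\sqrt{bn_0y}\,e^{-y}
\le\mathscr E_3\sqrt{\frac{R_2}{n_0}}\;ny\,e^{-y}
\le\mathscr E_2\sqrt{\lambda_Ln\log x}\;e^{-y}.
\]
The last step uses $\sqrt{n\log x}=\sqrt{R_2}\,ny$ and $\mathscr M\sqrt{\lambda_L}\ge n_0$. This gives (i).

\end{document}
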